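# A direct proof of the Puig–Zhou theorem on Glauberman correspondents and extensions of nilpotent blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puig and Zhou proved that, under a factorisation hypothesis, an extension of a nilpotent block is basically Morita equivalent to its Glauberman correspondent. Their proof determines both algebras by a strengthened Külshammer–Puig theorem and then compares them. We give a short proof of the full statement that does not use the Külshammer–Puig theorem. A determinant condition makes the Morita bimodule canonical over every $p$-subgroup of the quotient group, and the bimodule then extends from a Sylow subgroup. The required compatibilities of the Glauberman correspondence come from one computation with a class sum.

## 1. The theorem

Let $\mathcal O$ be a complete discrete valuation ring with algebraically closed residue field $k$ of characteristic $p$. Its fraction field $F$ has characteristic $0$ and is large enough for the groups considered. Blocks are primitive central idempotents.

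We regard an $(\mathcal OX,\mathcal OY)$-bimodule as an $X\times Y$-module by $(x,y)m=xmy^{-1}$. A *Morita bimodule* is one that induces a Morita equivalence. A lattice $V$ for a $p$-group is *endopermutation* if $V\otimes V^*$ is a permutation lattice. A Morita bimodule between sums of block algebras is *basic* if each of its indecomposable summands, one for each pair of corresponding blocks, has an endopermutation source [P2, §7].

**Setting.** A finite solvable group $A$ acts on a finite group $G$, with $(|A|,|G|)=1$. For an $A$-stable subgroup $X$ we write $X'=X^A$. We write $\chi'\in\operatorname{Irr}(X')$ for the Glauberman correspondent of $\chi\in\operatorname{Irr}(X)^A$.

Let $H\trianglelefteq G$ be $A$-stable, let $b$ be an $A$-stable block of $\mathcal OH$ with stabiliser $N$ in $G$, and put $c=\operatorname{Tr}_N^G(b)$. Assume that $A$ centralises a defect group $P$ of the primitive idempotent $c$ of $(\mathcal OH)^G$. Let $b'$ be the Glauberman correspondent of $b$ (see 2.8), and put $c'=\operatorname{Tr}_{N'}^{G'}(b')$.

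**Theorem A** ([PZ, Theorem 1.6]). *Suppose that $G=HG'$ and that $b$ is nilpotent. Put*
$$K=\{(x,y)\in N\times N' : xH=yH\}.$$
*There is an $\mathcal OK$-lattice $M$ such that $M|_{H\times H'}$ is a basic Morita $(\mathcal OHb,\mathcal OH'b')$-bimodule and $\operatorname{Ind}_K^{G\times G'}M$ is a basic Morita $(\mathcal OGc,\mathcal OG'c')$-bimodule.*

We also recover its companion.

**Theorem B** ([PZ, Theorem 1.5]). *The idempotent $c'$ is primitive in $(\mathcal OH')^{G'}$ and has defect group $P$. Under the hypotheses of Theorem A, all characters in $\operatorname{Irr}(G,c)$ are $A$-stable, and their Glauberman correspondents form $\operatorname{Irr}(G',c')$.*

### Earlier proofs

Külshammer and Puig [KP] described an extension of a nilpotent block by a twisted group algebra of an auxiliary finite group $L$. The proof of Theorem A in [PZ] has four main stages.

1. Construct $L$ and prove that the local category of the extension determines it.
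2. Determine the graded source algebra of the extension.
3. Compare the two local categories, using Puig's Brauer–Glauberman correspondence [P3].
4. Compare the two twisting cocycles, using a perfect isometry and a quoted theorem on Clifford extensions of Glauberman correspondents.

Coconeţ, Marcus and Todea [CMT] gave another proof of stages 1 and 2. They also construct $L$, and then extend a Morita bimodule to a diagonal subalgebra. Recent work on inertial blocks [ZZ] still goes through $L$. I know of no earlier proof of Theorem A that avoids it.

### What is new

The proof below omits stages 1 and 2. It uses no auxiliary group, no equivalence of local categories, and no structure theorem for the extension. Stages 3 and 4 reduce to the class sum computation in Lemma 1.

The main new point is Proposition 4. Puig's theorem on a single nilpotent block determines certain local bimodules up to linear characters. We remove all these ambiguities at once by taking determinants against one fixed $N$-module. Compatibility with restriction and conjugation is then automatic.

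Beyond general block theory and character theory, we use two theorems: Puig's theorem (2.3), and Watanabe's theorem (2.8), which is needed to define $b'$. Both are also used in [PZ]. No result of [KP], [PZ], [CMT] or [P3] is assumed.

## 2. Standard facts

Unadorned tensor products of lattices are over $\mathcal O$, and $U\mid V$ means that $U$ is isomorphic to a direct summand of $V$. If $p\nmid\operatorname{rk}V$, then $\mathcal O\mid V\otimes V^*$. Endopermutation lattices are closed under duals, tensor products, restriction and direct summands. A general reference is [Th].

**2.1. Brauer pairs** ([BP]; [AKO, Part IV, §2]). Let $H\trianglelefteq X$, let $b$ be an $X$-stable block of $\mathcal OH$, and put $B=\mathcal OHb$. For a $p$-subgroup $R\le X$, the Brauer homomorphism $\operatorname{Br}_R:(\mathcal OH)^R\to kC_H(R)$ deletes the terms outside $C_H(R)$ and reduces the coefficients.

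A *$b$-pair in $X$* is a pair $(R,e)$, where $e$ is a block of $kC_H(R)$ with $\operatorname{Br}_R(b)e=e$. Write $(S,f)\trianglelefteq(R,e)$ if $S\trianglelefteq R$, the block $f$ is $R$-stable, and $\operatorname{Br}_R(f)e=e$. Let $\le$ be the transitive closure of this relation. Then:

- For each $(R,e)$ and $S\le R$ there is a unique $b$-pair $(S,f)\le(R,e)$. If $i$ is a primitive idempotent of $B^R$ with $\operatorname{Br}_R(i)e\ne0$, then $\operatorname{Br}_S(i)f\neq0$.
- The maximal $b$-pairs are $X$-conjugate. Their groups $P$ are the maximal $p$-subgroups with $\operatorname{Br}_P(b)\ne0$, called the *defect groups of $b$ in $X$*. They satisfy $b\in\operatorname{Tr}_P^X(B^P)$.

For such a $P$, the group $P\cap H$ is a defect group of $b$ in $H$, because every defect group in $H$ is $X$-conjugate into $P$. Also $p\nmid|X:HP|$, as one sees by applying the $X$-invariant homomorphism $Z(B)\to k$ to $b\in\operatorname{Tr}_{HP}^X(B^{HP})$.

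The block $b$ is *nilpotent* if every $p$-regular element of $H$ that fixes a $b$-pair $(R,e)$ in $H$ centralises $R$.

**2.2. Green's theorem.** If $H\le Y\le X$, with $H\trianglelefteq X$ and $X/H$ a $p$-group, then $\operatorname{Ind}_Y^X$ preserves indecomposability of lattices.

**2.3. Puig's theorem** ([P1, 1.6–1.8]; [Th, §50]). Let $b$ be a nilpotent block of $\mathcal OX$ with defect group $R$. Let $i\in(\mathcal OXb)^R$ be a primitive idempotent with $\operatorname{Br}_R(i)\neq0$. There is an endopermutation $\mathcal OR$-lattice $V$ of rank prime to $p$ and an algebra isomorphism $i\mathcal OXi\cong\operatorname{End}_{\mathcal O}(V^*)\otimes\mathcal OR$ sending $ri$ to $r\otimes r$ for $r\in R$.

As for any source algebra, $\mathcal OXi$ is a Morita $(\mathcal OXb,i\mathcal OXi)$-bimodule. Hence $\hat U=\mathcal OXi\otimes_{\operatorname{End}(V^*)}V^*$ is a Morita $(\mathcal OXb,\mathcal OR)$-bimodule, and
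$$\mathcal OXi\cong\hat U\otimes V$$
as $X\times R$-lattices, where $X$ acts trivially on $V$.

**2.4. Extensions by $p$-groups** (cf. [Ca]; [KP, 6.5]). If $X/H$ is a $p$-group, the blocks of $X$ are the orbit sums of the blocks of $H$, since blocks are supported on $p$-regular elements. An $X$-stable nilpotent block $b$ of $H$ is then a nilpotent block of $X$.

*Proof.* Let a $p$-regular element $x$ fix a Brauer pair $(R,e)$ of the block $b$ of $X$. Then $x\in H$, so $[R,x]\le S:=R\cap H$. The element $x$ fixes the subpair $(S,f)$. The block $f$ of $kC_X(S)$ is the sum of an orbit of blocks of $kC_H(S)$ under the $p$-group $C_X(S)/C_H(S)$. By Glauberman's fixed point lemma [I, 13.8], $x$ fixes one of these blocks. Hence $x$ centralises $S$, and $[R,x]=[R,x,x]=1$. ∎

**2.5. Inducing Morita bimodules** (Marcus [Ma]). Let $b$ and $b_1$ be stable blocks of $H\trianglelefteq X$ and $H_1\trianglelefteq X_1$. Let $K\le X\times X_1$ be the fibre product over an isomorphism $X/H\cong X_1/H_1$. An $\mathcal OK$-lattice $M$ restricts to a Morita $(\mathcal OHb,\mathcal OH_1b_1)$-bimodule if and only if $\hat M=\operatorname{Ind}_K^{X\times X_1}M$ is a Morita $(\mathcal OXb,\mathcal OX_1b_1)$-bimodule.

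*Proof.* As a left module, $\hat M=\operatorname{Ind}_H^XM$. Its restriction to $H$ is $\bigoplus_{y\in X_1/H_1}My$, a sum of copies of $M$. So $M$ is a progenerator if and only if $\hat M$ is. The right action
$$\mathcal OX_1b_1\to\operatorname{End}_X(\hat M)=\bigoplus_y\operatorname{Hom}_H(M,My)$$
is a direct sum of translates of $\mathcal OH_1b_1\to\operatorname{End}_H(M)$. So one of these maps is bijective if and only if the other is. ∎

**2.6. Clifford classes.** Let $K_1\trianglelefteq K$, and let $D$ be a $K$-stable simple $K_1$-module over an algebraically closed field $\Omega$. Its Clifford class $[D]\in H^2(K/K_1,\Omega^\times)$ is trivial exactly when $D$ extends to $K$.

If a $K$-module $Y$ has $m$ composition factors over $K_1$, all isomorphic to $D$, then $[D]^m=1$. Indeed, we may assume that $Y$ is simple. Then $\operatorname{Hom}_{K_1}(D,Y)$ is a projective representation of $K/K_1$ of degree $m$ and class $[D]^{-1}$, and we take determinants.

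**2.7. The Glauberman correspondence** ([I, Chapter 13]). The bijection $\operatorname{Irr}(X)^A\to\operatorname{Irr}(X')$ commutes with isomorphisms of $A$-groups. For $A_0\trianglelefteq A$, it is the composite of the bijections
$$\operatorname{Irr}(X)^A\to\operatorname{Irr}(X^{A_0})^{A/A_0}\to\operatorname{Irr}(X')$$
given by $A_0$ and $A/A_0$. If $A=\langle a\rangle$ has prime order, then each $\chi\in\operatorname{Irr}(X)^A$ has an extension $\hat\chi$ to $X\rtimes A$ and a sign $\epsilon$ with
$$\hat\chi(a^{\pm1}x)=\epsilon\,\chi'(x)\qquad(x\in X').\tag{1}$$

**2.8. Watanabe's theorem** ([W, Proposition 1 and Theorem 1]). Suppose that $A$ stabilises a block $b$ of $\mathcal OX$ and centralises a defect group $R$ of $b$. Then all characters in $b$ are $A$-stable. Their Glauberman correspondents are exactly the characters of one block $b'$ of $\mathcal OX'$, and $b'$ has defect group $R$.

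**Choice of $P$.** In the setting of §1, the defect groups of $c$ are the $G$-conjugates of the defect groups of $b$ in $N$. By Glauberman's lemma [I, 13.8, 13.9], $A$ stabilises one of the latter, and all $A$-stable defect groups of $c$ are $G'$-conjugate. So we may and do take $P\le G'$ to be a defect group of $b$ in $N$. In particular, 2.8 applies to $b$ and its defect group $P\cap H$.

## 3. A class sum computation

For an $A$-stable subgroup $X\le G$, define a unital algebra homomorphism $\theta_X:Z(FX)\to Z(FX')$ on the primitive idempotents by
$$\theta_X(e_\chi)=\begin{cases}e_{\chi'}&\text{if $\chi$ is $A$-stable,}\\0&\text{otherwise.}\end{cases}$$
These maps commute with conjugation by $G'$.

**Lemma 1.**

(a) *$\theta_X$ maps $Z(\mathcal OX)$ into $Z(\mathcal OX')$, and so induces a homomorphism $Z(kX)\to Z(kX')$.*

(b) *If a $p$-subgroup $R\le G'$ normalises $X$, then $\operatorname{Br}_R\circ\,\theta_X=\theta_{C_X(R)}\circ\operatorname{Br}_R$ on $Z(kX)^R$.*

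(c) *If $Y\le G$ is $A$-stable and $X\trianglelefteq Y=XY'$, then $\theta_Y=\theta_X$ on $(\mathcal OX)^Y$.*

(d) *In the situation of* (c), *if $\chi\in\operatorname{Irr}(X)^A$ is $Y$-stable, then $[\chi]=[\chi']$ as classes on $Y/X\cong Y'/X'$.*

Parts (a) and (b) are a form of the Brauer–Glauberman correspondence [P3]. Part (d) is an easy case of a theorem of Dade [D1]; compare the use of multiplicity spaces in [La]. For earlier use of the class sum in this context, which as I recall is due to Watanabe and Okuyama, see [Ta].

*Proof.* For $A_0\trianglelefteq A$, the map $\theta$ is the composite of the maps for $A_0$ and $A/A_0$. The hypotheses pass to both stages, since $Y=XY^{A_0}$ and $Y^{A_0}=X^{A_0}Y'$. So we may assume that $A=\langle a\rangle$ has prime order $q$. We work over an algebraic closure $\bar F$.

Let $\kappa_X$ be the class sum of $a$ in $X\rtimes A$. By Sylow's theorem, it is the sum of all elements of order $q$ in the coset $Xa$. We claim that for $z\in Z(FX)$,
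$$\kappa_Xz=\sum_{x\in X}c_x\,xa\quad\Longrightarrow\quad\theta_X(z)=\sum_{x\in X'}c_x\,x.\tag{2}$$

It suffices to take $z=e_\chi$. Since $\kappa_X$ is central and supported on $Xa$, we have $e_\chi\kappa_X=\kappa_Xe_\chi={}^ae_\chi\,\kappa_X$. This vanishes if $\chi$ is not $A$-stable.

If $\chi$ is $A$-stable, let $u$ be the unit of the matrix algebra $\bar FXe_\chi$ that acts as $a$ does in a representation affording $\hat\chi$. There $\kappa_X$ acts as a scalar $\omega$, so by (1),
$$\kappa_Xe_\chi=\omega\,u^{-1}a,\qquad \omega=\epsilon\,|X:X'|\,\frac{\chi'(1)}{\chi(1)}.\tag{3}$$
For $x\in X'$, Fourier inversion and (1) give
$$c_x=\frac{\chi(1)}{|X|}\,\omega\,\hat\chi(a^{-1}x^{-1})=\frac{\chi'(1)}{|X'|}\,\chi'(x^{-1}).$$
These are the coefficients of $e_{\chi'}$, which proves (2).

Formula (2) gives (a) at once. It gives (b) because $\operatorname{Br}_R(\kappa_X)=\kappa_{C_X(R)}$, and (c) because $\kappa_Y=\kappa_X$.

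For (d), note that $Y'$ centralises $u$ by (3), and that $Y'$ centralises $e_{\chi'}$. Write $u=\sum_{\zeta^q=1}\zeta f_\zeta$, where the $f_\zeta$ are the spectral idempotents of $u$. Each space $\bar FXf_\zeta e_{\chi'}$ is a module for the fibre product of $Y$ and $Y'$ over $Y/X$. Its character on $X\times X'$ is $m_\zeta(\chi\otimes\overline{\chi'})$, where $m_\zeta\chi'(1)=\chi(f_\zeta e_{\chi'})$.

By 2.6, the order $o$ of $[\chi\otimes\overline{\chi'}]=[\chi][\chi']^{-1}$ divides every $m_\zeta$. But (1) gives
$$\sum_\zeta\zeta\,m_\zeta=\frac{\hat\chi(ae_{\chi'})}{\chi'(1)}=\epsilon.$$
So $1/o$ is an algebraic integer, and $o=1$. ∎

**Corollary 2.** *The stabiliser of $b'$ in $G'$ is $N'$, and $P$ is a defect group of $b'$ in $N'$.*

*Proof.* By 2.8, $b'=\theta_H(b)$. So $N'$ fixes $b'$, while for $g\in G'\setminus N'$ we have $b'\cdot{}^gb'=\theta_H(b\cdot{}^gb)=0$.

Next, $b$ is a block of $HP$ with defect group $P$, and $\theta_{HP}(b)=b'$ by Lemma 1(c). So $\operatorname{Br}_P(b')\ne0$ by 2.8. For a $p$-group $R$ with $P<R\le N'$, Lemma 1(b) gives $\operatorname{Br}_R(b')=\theta(\operatorname{Br}_R(b))=0$. ∎

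## 4. Canonical bimodules for a nilpotent block

The group $A$ plays no part in this section. Let $H\trianglelefteq N$, let $b$ be any $N$-stable nilpotent block of $\mathcal OH$, and put $B=\mathcal OHb$. By 2.3, $B$ has a unique simple module $D$.

Call a $b$-pair $(R,e)$ in $N$ *large* if $Q=R\cap H$ is a defect group of $b$ in $H$. For a large pair, any $p$-subgroup $R_1\ge R$ with $\operatorname{Br}_{R_1}(b)\neq0$ has $R_1\cap H=Q$. This has two consequences.

- The pair $(R,e)$ is maximal in $HR$. So $R$ is a defect group of the block $b$ of $HR$.
- A defect group $S$ of $e$ lies in $Q$ (take $R_1=RS$), and so is central in $C_H(R)$. Thus $e$ has a unique simple module. Hence the primitive idempotents $i\in B^R$ with $\operatorname{Br}_R(i)e\ne0$ are all conjugate in $B^R$.

Fix such an $i$. For any subgroup $R\le N$, put
$$\Gamma_R=\{(x,r)\in HR\times R: xH=rH\}.$$
We regard $\mathcal OR$-lattices as $\Gamma_R$-lattices through the second projection, whose kernel is $H=H\times1$. The group $\Gamma_R$ acts on $\mathcal OH$ by $(x,r)m=xmr^{-1}$. The summand $Bi$ is indecomposable, since $iB^Ri$ is local. Up to isomorphism it depends only on $(R,e)$.

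**Definition.** A *model* for a large pair $(R,e)$ is an $\mathcal O\Gamma_R$-lattice $U$ such that

- **(M1)** $U|_{H\times Q}$ is a Morita $(B,\mathcal OQ)$-bimodule;
- **(M2)** $Bi\cong U\otimes V$ for some $\mathcal OR$-lattice $V$.

By (M1), $\operatorname{End}_H(U)\cong\mathcal OQ$, and $U|_H$ is the projective cover of $D$.

**Lemma 3.**

(a) *Every large pair $(R,e)$ has a model $U$ for which $V$ is endopermutation of rank prime to $p$.*

(b) *Up to isomorphism, the models for $(R,e)$ are the lattices $U\otimes\lambda$ with $\lambda\in\operatorname{Hom}(R,\mathcal O^\times)$.*

(c) *If $(S,f)\le(R,e)$ are both large, a model for $(R,e)$ restricts to a model for $(S,f)$.*

*Proof.* (a) Put $X=HR$, and let $\operatorname{Ind}$ denote induction from $\Gamma_R$ to $X\times R$. By Green's theorem, $\mathcal OXi=\operatorname{Ind}(Bi)$ is indecomposable, so $i$ is primitive in $(\mathcal OX)^R$. By 2.4 and 2.3, we have $\operatorname{Ind}(Bi)\cong\hat U\otimes V$, with $\hat U$ and $V$ as in 2.3.

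The lattice $\hat U$ is indecomposable, and
$$\hat U\mid\hat U\otimes V\otimes V^*\cong\operatorname{Ind}(Bi\otimes V^*).$$
By Green's theorem, $\hat U\cong\operatorname{Ind}U$ for some $U\mid Bi\otimes V^*$. This $U$ satisfies (M1) by 2.5.

The lattice $U\otimes V$ is indecomposable, because it induces to $\mathcal OXi$. It is a summand of $Bi\otimes V^*\otimes V$, and $V^*\otimes V$ is a permutation lattice. So for some $S\le R$,
$$U\otimes V\mid Bi\otimes\mathcal O[R/S]=\operatorname{Ind}_{\Gamma_S}^{\Gamma_R}(Bi).$$
By Green's theorem, $U\otimes V$ is induced from a summand of $Bi|_{\Gamma_S}$. That summand is a projective $B$-module, so its rank is a multiple of $\operatorname{rk}U$. Hence $|R:S|$ divides $\operatorname{rk}V$. Therefore $S=R$ and $U\otimes V\cong Bi$.

For (b) and (c) we use the following observation.

> $(*)$ If $U$ satisfies (M1) and $W$ is an indecomposable $\mathcal OR$-lattice, then $U\otimes W$ is indecomposable.

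Indeed, $\operatorname{End}_{\Gamma_R}(U\otimes W)=(\mathcal OQ\otimes\operatorname{End}_{\mathcal O}W)^R$, where $R$ acts on $Q$ by conjugation. The augmentation of $\mathcal OQ$ maps this algebra to the local algebra $\operatorname{End}_R(W)$. The kernel lies in the radical of $\mathcal OQ\otimes\operatorname{End}_{\mathcal O}W$, so it contains no nonzero idempotent. This proves $(*)$.

(b) Each $U\otimes\lambda$ is clearly a model. Conversely, let $U_1$ be a model, with $Bi\cong U_1\otimes V_1$. Then $\operatorname{rk}U_1=\operatorname{rk}U$, so $\operatorname{rk}V_1=\operatorname{rk}V$ is prime to $p$. Thus
$$U_1\mid U_1\otimes V_1\otimes V_1^*\cong U\otimes(V\otimes V_1^*).$$
By $(*)$ and the Krull–Schmidt theorem, $U_1\cong U\otimes W$ for some $W$. Comparing ranks gives $\operatorname{rk}W=1$.

(c) Let $U$ be any model. Since $S\cap H=Q$, its restriction satisfies (M1). Since $\operatorname{Br}_S(i)f\ne0$, there is a primitive idempotent $j\in iB^Si$ with $\operatorname{Br}_S(j)f\ne0$. Then $Bj$ is an indecomposable summand of $(U\otimes V)|_{\Gamma_S}$. So (M2) follows from $(*)$, applied to $S$. ∎

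By (a) and (b), every model $U$ satisfies
$$U\mid\mathcal OH\otimes W\quad\text{for some endopermutation $\mathcal OR$-lattice }W.\tag{4}$$

**Proposition 4.** *One can choose a model $U(R,e)$ for every large pair so that*
$$U(R,e)|_{\Gamma_S}\cong U(S,f)\qquad\text{and}\qquad{}^{(g,g)}U(R,e)\cong U({}^gR,{}^ge)$$
*for all large pairs $(S,f)\le(R,e)$ and all $g\in N$.*

*Proof.* Take a model $U_0$ for a maximal $b$-pair $(P,e_0)$ in $N$, and put $Q_0=P\cap H$. Then $U_0\otimes_{\mathcal OQ_0}\mathcal O$ is a lattice for $\Gamma_P/(1\times Q_0)\cong HP$. By (M1), its reduction to $k$ restricts to $D$ on $H$. Fix the $\mathcal ON$-lattice
$$\Psi=\operatorname{Ind}_{HP}^N(U_0\otimes_{\mathcal OQ_0}\mathcal O),$$
and let each $\Gamma_R$ act on $\Psi$ through the first projection.

Let $U$ be a model for any large pair $(R,e)$. As $U|_H$ is the projective cover of $D$, the $\mathcal OR$-lattice $\operatorname{Hom}_H(U,\Psi)$ has rank $n=|N:HP|$, which is prime to $p$. Replacing $U$ by $U\otimes\lambda$ multiplies its determinant character by $\lambda^{-n}$. The group $\operatorname{Hom}(R,\mathcal O^\times)$ is a finite $p$-group. So, by Lemma 3(b), there is up to isomorphism exactly one model with
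$$\det\operatorname{Hom}_H(U,\Psi)=1.$$
Call it $U(R,e)$. The determinant condition is preserved by restriction. It is preserved by conjugation because ${}^g\Psi\cong\Psi$. Lemma 3(c) and uniqueness now give both isomorphisms. ∎

**Corollary 5.** *The block $b$ contains an $N$-stable irreducible character.*

*Proof.* For a maximal $b$-pair $(Q,f)$ in $H$, the lattice $U(Q,f)\otimes_{\mathcal OQ}\mathcal O$ affords an irreducible character of $b$. This assignment is $N$-equivariant, and all these pairs are $H$-conjugate. ∎

## 5. Extending from a Sylow subgroup

The next lemma is Clifford theory. The first half of its proof follows Dade [D2], as used in [CMT, §6]. The second half is the usual stable element argument, which also appears in [PZ, Lemma 3.6].

**Lemma 6.** *Let $K_1\trianglelefteq K$, let $\bar T=T/K_1$ be a Sylow $p$-subgroup of $\bar K=K/K_1$, and let $M$ be an $\mathcal OT$-lattice. Suppose that:*

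(i) *$E=\operatorname{End}_{K_1}(M)$ is commutative;*

(ii) *for every $y\in K$, the lattices $M$ and ${}^yM$ have isomorphic restrictions to $T\cap{}^yT$;*

(iii) *the head of $M|_{K_1}$ is simple and extends to a $kK$-module.*

*Then $M$ extends to an $\mathcal OK$-lattice.*

*Proof.* By (iii), $E$ is local with residue field $k$. By (ii), $M|_{K_1}$ is $K$-stable. So the representation of $K_1$ extends to a map $\sigma:K\to\mathrm{GL}(M)$ with $\sigma(hy)=\sigma(h)\sigma(y)$ and $\sigma(yh)=\sigma(y)\sigma(h)$ for $h\in K_1$ and $y\in K$. Conjugation by $\sigma(y)$ makes $E^\times$ a $\bar K$-module. The elements $\sigma(x)\sigma(y)\sigma(xy)^{-1}$ define a class $\alpha\in H^2(\bar K,E^\times)$.

Since $M$ is a $T$-module, $\alpha$ restricts trivially to $\bar T$, so its order is prime to $p$. Its image in $H^2(\bar K,k^\times)$ is the Clifford class of the head, which is trivial. So $\alpha$ comes from $H^2(\bar K,1+J(E))$. This group is $p$-primary, because $1+J(E)$ is uniquely $\ell$-divisible for every prime $\ell\ne p$, by Hensel's lemma. Thus $\alpha=1$, and we may take $\sigma$ to be a representation.

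The given action of $t\in T$ is then $\delta(t)\sigma(t)$ for a $1$-cocycle $\delta:\bar T\to E^\times$. The map $\sigma(y)$ identifies ${}^yM$ with the lattice on which $t\in{}^yT$ acts by $({}^y\delta)(t)\sigma(t)$. An isomorphism as in (ii) now commutes with $K_1$, so it lies in $E^\times$. It therefore makes $\delta$ and ${}^y\delta$ cohomologous on $\bar T\cap{}^y\bar T$.

By the stable element theorem [CE, XII.10.1], a class on a Sylow subgroup with this property is restricted from $\bar K$. After adjusting by a coboundary, we obtain a cocycle $\eta:\bar K\to E^\times$ that extends $\delta$. Then $y\mapsto\eta(y)\sigma(y)$ is the required representation. ∎

## 6. Proof of Theorem A

Put $B=\mathcal OHb$, $B'=\mathcal OH'b'$, $K_1=H\times H'$ and $Q=P\cap H$. Write $\Delta R=\{(r,r):r\in R\}$. We have $N=HN'$ and $K=K_1\Delta N'$. By 2.8, $Q$ is a defect group of both blocks $b$ and $b'$.

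It suffices to prove the following.

> **Claim.** There is an $\mathcal OK$-lattice $M$ such that $M|_{K_1}$ is a Morita $(B,B')$-bimodule and $M\mid\operatorname{Ind}_{\Delta P}^KV$ for an endopermutation lattice $V$.

Indeed, $\operatorname{Ind}_K^{N\times N'}M$ is then a Morita $(\mathcal ONb,\mathcal ON'b')$-bimodule by 2.5. Inducing further to $G\times G'$ amounts to tensoring with $\mathcal OGb$ and $b'\mathcal OG'$. These are the Fong–Reynolds Morita bimodules, since $N$ and $N'$ are the stabilisers of $b$ and $b'$. By the Mackey formula, the sources of $M|_{K_1}$ and of the indecomposable summands of $\operatorname{Ind}_K^{G\times G'}M$ are summands of restrictions of conjugates of $V$. So they are endopermutation.

**Step 1: matching Brauer pairs.** Let $(R,e')$ be a $b'$-pair in $N'$. The map $\theta:Z(kC_H(R))\to Z(kC_{H'}(R))$ is a unital homomorphism, so there is a unique block $e$ of $kC_H(R)$ with $\theta(e)e'=e'$. For a central idempotent $d$ of $kC_H(R)$, we have $de=e$ if and only if $\theta(d)e'=e'$.

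By Lemma 1(b), $\theta(\operatorname{Br}_R(b))=\operatorname{Br}_R(b')$, so $(R,e)$ is a $b$-pair. The map $(R,e')\mapsto(R,e)$ is $N'$-equivariant.

It also preserves inclusion. Suppose $(S,f')\trianglelefteq(R,e')$. Then $f$ is $R$-stable by equivariance, and since $e'=\operatorname{Br}_R(f')e'$,
$$\theta(\operatorname{Br}_R(f))\,e'=\operatorname{Br}_R(\theta(f)f')\,e'=\operatorname{Br}_R(f')\,e'=e'.$$
So $(S,f)\trianglelefteq(R,e)$.

If $R\le H'$, a $p$-regular element of $H'$ that fixes $(R,e')$ also fixes $(R,e)$, and so centralises $R$. Thus $b'$ is nilpotent. Finally, the map sends large pairs to large pairs: on either side, being large means that $R\cap H=R\cap H'$ has order $|Q|$.

**Step 2: the local bimodules.** Apply Proposition 4 to $(N,H,b)$ and to $(N',H',b')$. For a large $b'$-pair $(R,e')$, this gives models $U=U(R,e)$ and $U'=U(R,e')$. Define
$$M(R,e')=\operatorname{Hom}_{1\times(R\cap H)}(U',U).$$
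The group $K_R=K_1\Delta R$ acts on it by
$$(x,y)\cdot\varphi=(x,r)\circ\varphi\circ(y,r)^{-1},\qquad\text{where } r\in R\text{ and } rH=xH=yH.$$
The choice of $r$ does not matter, because $\varphi$ commutes with $1\times(R\cap H)$.

By (M1), the restriction of $M(R,e')$ to $K_1$ is a Morita $(B,B')$-bimodule: it is the composite of $U$ with the inverse of $U'$. By Proposition 4 and Step 1,
$$M(R,e')|_{K_S}\cong M(S,f'),\qquad{}^{(g,g)}M(R,e')\cong M({}^gR,{}^ge')\tag{5}$$
for large pairs $(S,f')\le(R,e')$ and $g\in N'$.

By Corollary 2 there is a $b'$-pair $(P,e')$, and it is large. Put $T=K_P$ and $M=M(P,e')$. The index $|K:T|=|N:HP|$ is prime to $p$. We now verify the hypotheses of Lemma 6. Hypothesis (i) holds because $\operatorname{End}_{K_1}(M)\cong Z(B)$.

**Step 3: hypothesis (ii).** We may take $y=(g,g)$ with $g\in N'$. Put
$$Y=H'P\cap H'\,{}^gP,\qquad R=P\cap Y,\qquad S={}^gP\cap Y.$$
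Then $H'R=Y=H'S$, and $T\cap{}^yT=K_R=K_S$.

The subpairs $(R,e'_R)\le(P,e')$ and $(S,e'_S)\le({}^gP,{}^ge')$ are large, so they are maximal $b'$-pairs in $Y$. They are therefore conjugate under $Y=H'R$, and hence under some $h\in H'$. Since $(h,h)\in K_R$, (5) gives
$$({}^yM)|_{K_S}\cong M(S,e'_S)\cong{}^{(h,h)}M(R,e'_R)\cong M(R,e'_R)\cong M|_{K_R}.$$

**Step 4: hypothesis (iii).** Let $D$ and $D'$ be the simple modules of $B$ and $B'$. The head of the Morita bimodule $M|_{K_1}$ is the simple module $D\otimes_kD'^*$.

By Corollary 5, choose an $N$-stable $\chi\in\operatorname{Irr}(H,b)$. It is $A$-stable by 2.8. By Lemma 1(d), $\chi\otimes\overline{\chi'}$ extends to $K$. Reducing an extension to $k$ gives a $kK$-module with $dd'$ composition factors over $K_1$, all isomorphic to $D\otimes_kD'^*$. Here $d$ and $d'$ are the decomposition numbers of $\chi$ and $\chi'$.

Both blocks are Morita equivalent to $\mathcal OQ$, so $d$ and $d'$ are character degrees of $Q$, and hence powers of $p$. By 2.6, the Clifford class of $D\otimes_kD'^*$ has $p$-power order. But $k^\times$ is uniquely $p$-divisible, so $H^2(K/K_1,k^\times)$ has no $p$-torsion. The class is therefore trivial.

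By Lemma 6, $M$ extends to $K$. Denote an extension again by $M$.

**Step 5: the source.** Since $p\nmid|K:T|$, we have $M\mid\operatorname{Ind}_T^K(M|_T)$. By (4), there are endopermutation $\mathcal OP$-lattices $W$ and $W'$ such that
$$M|_T\ \Big|\ \operatorname{Hom}_{1\times Q}(\mathcal OH'\otimes W',\ \mathcal OH\otimes W)=\Big(\bigoplus_{(h,h')\in H\times H'}\operatorname{Hom}_{\mathcal O}(h'\otimes W',\,h\otimes W)\Big)^{Q}.$$
The group $Q$ permutes these summands freely. So the right side is a direct sum of copies of the endopermutation lattice $V=\operatorname{Hom}_{\mathcal O}(W',W)$, indexed by $(H\times H')/\Delta Q$.

The group $T$ permutes these copies transitively. The stabiliser of the copy indexed by $\Delta Q$ is $\Delta P$, which acts on $V$ in the natural way. The right side is therefore $\operatorname{Ind}_{\Delta P}^TV$. This proves the Claim, and with it Theorem A. ∎

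## 7. Proof of Theorem B

The first assertion follows from Corollary 2, which uses neither nilpotency nor $G=HG'$.

Now assume the hypotheses of Theorem A. Then $c=\operatorname{Tr}_{N'}^{G'}(b)$, so Lemma 1(c) gives $\theta_G(c)=\theta_H(c)=c'$. By the definition of $\theta_G$, the Glauberman correspondence maps $\operatorname{Irr}(G,c)^A$ bijectively onto $\operatorname{Irr}(G',c')$. By Theorem A, $|\operatorname{Irr}(G,c)|=|\operatorname{Irr}(G',c')|$. Hence $\operatorname{Irr}(G,c)^A=\operatorname{Irr}(G,c)$. ∎
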